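\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\stage}[1]{\smallskip\noindent\textit{#1}\ }

\title{A Short Proof of Optimal Welfare in\\ Network Formation under Attack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The participants of a decentralized network decide for themselves whom to link to and whether to pay for protection. Goyal, Jabbari, Kearns, Khanna, and Morgenstern (WINE 2016) modeled this as a game played in the presence of an attacker. Doubez, Lenzner, and Wunderlich (AAAI 2026) proved that all non-trivial Nash equilibria of this game have social welfare $n^2-\mathcal{O}(n)$ against every super-quadratic disruptor, and so in particular against the attacker that minimizes welfare.

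We give a short, self-contained proof of their theorem in full generality. It is built around one inequality, which bounds the net value of all other components to an immunized agent by the size of any component under attack. The proof also lowers the number of agents beyond which non-trivial equilibria are known to be connected.
\end{abstract}

\section{Introduction}
A link gives access to other participants of a network, and it also gives a virus a way to spread. If nobody coordinates the purchase of links and of protection, one may fear that a well-placed attack destroys much of the network's value. \citet{Goyal16} introduced a game in which this question can be made precise. The hardest of their attackers to analyze is the \emph{maximum disruption} attacker, which minimizes the welfare that remains. Its choice depends on the whole network, so a single new edge can redirect it.

\citet{DLW26} showed that the fear is unfounded for this attacker and for a whole class containing it: non-trivial equilibria lose only a constant amount of welfare per agent. Their proof goes through twenty lemmas and corollaries. In this paper we obtain the same theorem from six lemmas, without using any earlier result about the game.

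\subsection{Model and Preliminaries}

\textbf{The Game:} There are $n$ agents, also called nodes. Each agent may buy edges to other agents at price $C_E$ each, and then \emph{owns} these edges. It may also \emph{immunize} at price $C_I$; otherwise it is \emph{vulnerable}. As in the theorem of \citet{DLW26}, the prices are constants with $C_E,C_I>1$. The bought edges form an undirected network $G$. We identify node sets with the subgraphs they induce.

\textbf{Attacks:} A \emph{region} is a connected component of the subgraph on the vulnerable nodes. An attack on a region $R$ deletes $R$, and its \emph{outcome} is the partition of $G-R$ into components. We write $CC_i(R)$ for the size of agent $i$'s component in $G-R$, which is $0$ if $i\in R$. If $R$ lies in the component $L$ of $G$, the components of $L-R$ are the \emph{pieces} of $R$.

\textbf{SQD Opponents:} A \emph{super-quadratic disruptor (SQD)} is given by a function $f\colon\{0,\dots,n\}\to\mathbb{R}_{\ge0}$ with $f(0)=0$ such that $f$ is strictly convex and $f(x)/x^2$ is non-decreasing. For a graph $H$, let $U(H)$ be the sum of $f(|C|)$ over its components $C$. The \emph{damage} of a region $R$ is $U(G)-U(G-R)$. The regions of maximum damage are the \emph{targets}, and the opponent attacks one of them uniformly at random. Maximum disruption is the case $f(x)=x^2$.

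\textbf{Utilities and Equilibria:} The \emph{connectivity} $\kappa_i$ of agent $i$ is the average of $CC_i(T)$ over all targets $T$. If nobody is vulnerable, it is the size of $i$'s component. The \emph{utility} of $i$ is $\kappa_i$ minus its expenses, and the \emph{social welfare} is the sum of the utilities. In a \emph{Nash equilibrium} no agent can raise its utility by changing its strategy, where the opponent responds to the changed network. An equilibrium is \emph{non-trivial} if it has an edge and an immunized node.

Equilibrium utilities are non-negative, since an agent may buy nothing. Hence the owner of an edge survives the attack on some target. Also, nobody pays for an edge whose sale would change neither the regions nor any outcome. Hence every edge has exactly one owner and every region is a tree.

\textbf{Types of Components:} A component of $G$ is \emph{protected} if it contains an immunized node. Otherwise it is \emph{bare}, and then it is a single region. A region is \emph{minor} if it consists of one node that is not a cut-vertex. A protected component is \emph{solid} if all its regions are minor.

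By strict convexity, $f$ is strictly increasing on the positive integers, and $f(x+y)>f(x)+f(y)$ for $x,y\ge1$. This gives two facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em,itemsep=1pt]
\item Adding nodes or edges to a graph does not decrease $U$, and it increases $U$ if an existing component grows.
\item A region in a component of size $m$ has damage at least $f(m)-f(m-1)$. In a protected component, equality holds exactly for the minor regions.
\end{enumerate}

\subsection{Related Work}
The game extends the reachability model of \citet{BG00}, which has no attacker. \citet{Goyal16} showed that equilibria have at most $2n-4$ edges for $n\ge4$. They also proved welfare $n^2-\mathcal{O}(n^{5/3})$ for non-trivial equilibria, but for maximum disruption they had to assume that the network is connected. Best responses were studied by \citet{FIKLNS17} and \citet{AM23}, and probabilistic spreading by \citet{CJKKM19}.

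The closest work is that of \citet{DLW26}, which contains the only earlier proof of the theorem that we know of. We keep its overall plan: describe the targets, exclude isolated agents, and bound the size of disconnected equilibria. We also reuse several of its ideas, always with full proofs. Lemma~\ref{lem:sell} condenses its arguments about selling edges. Centroids, immunized neighbors of a centroid's region, and purchases of edges to many components all occur there. So do the deviations in Lemmas~\ref{lem:nonsolid} and~\ref{lem:unique}, the reduction to a directed cycle in Lemma~\ref{lem:isolated}, and the centroid's deviation in Theorem~\ref{thm:main}. The first swap in Lemma~\ref{lem:nonsolid} goes back to \citet{Goyal16}.

\subsection{Our Contribution}
We reprove the main theorem of \citet{DLW26} under the same assumptions. The saving comes mostly from Lemma~\ref{lem:key}, which holds for all components of an equilibrium and follows from a one-line estimate. It puts a target into a protected component, it limits the number and the size of the bare targets, and it bounds $n$ in terms of a single component. It thereby replaces the separate treatment of components with and without an immunized centroid, as well as the count of components. The bound on the number of bare targets in turn shortens the exclusion of isolated agents, which is the longest part of the earlier proof. Table~\ref{tab} compares the two proofs.

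\begin{table}[h]
\centering\small
\begin{tabular}{lcc}
\hline
 & \citet{DLW26} & This Paper\\
\hline
Lemmas and corollaries & 20 & 6\\
Results imported about the game & sparsity, attack-free equilibria & none\\
Connected if $n$ exceeds & $(C_E+C_I+2)(3C_E+2C_I)$ & $(C_E+2)(3C_E+2C_I)$\\
\hline
\end{tabular}
\caption{Two proofs of the bound $n^2-\mathcal{O}(n)$ for SQD opponents.}
\label{tab}
\end{table}

\section{The Welfare Bound for SQD Opponents}
We fix an SQD opponent and a non-trivial Nash equilibrium with network $G$.

Suppose first that no vulnerable agent has a neighbor. Then a component $K$ with an edge is fully immunized, and $|K|\ge C_E+C_I$ because the owner of that edge has non-negative utility. An immunized agent outside $K$ would gain by buying an edge to $K$. A vulnerable agent would be an isolated target with utility below $1$, and it could get $|K|+1-C_E-C_I\ge1$ by immunizing and buying an edge to $K$. So $G=K$, and $G$ is connected and solid.

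In all lemmas we may therefore assume that some vulnerable agent has a neighbor. Then targets exist. No isolated node is a target, by (F2) and since $f(1)<f(m)-f(m-1)$ for $m\ge2$.

We start with two tools, whose proofs are in the appendix. The first says what an agent can secure by selling edges.

\begin{lemma}\label{lem:sell}
Let agent $v$ own $j\ge1$ edges.
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=2pt]
\item We have $\kappa_v\ge jC_E+1$. In particular, a component with an edge has at least $C_E+1$ nodes.
\item Let $B$ be a component of $G-v$ that is adjacent to $v$. If $v$ owns all its edges to $B$ and no target is a subset of $B$, then $CC_v(T)-|B|\le\kappa_v-C_E$ for every target $T$. In particular $|B|\ge C_E>1$, so a leaf $w$ of $G$ owns its edge unless $\{w\}$ is a target.
\end{enumerate}
\end{lemma}

The second tool provides good endpoints for new edges. For a component $L$, let $\rho(L)$ be the minimum, over the regions $R\subseteq L$, of the size of a largest piece of $R$. We set $\rho(L)=0$ if $L$ is bare, and $\rho(L)=|L|$ if $L$ has no region.

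\begin{lemma}\label{lem:hub}
Every component $L$ has a \emph{centroid}: a node that, once immunized, stays connected to at least $|L|/2$ nodes of $L$ under every attack. Every protected component $L$ has a \emph{hub}: an immunized node $z$ with $CC_z(R)\ge\rho(L)$ for every region $R$.
\end{lemma}

Now we come to the central inequality. Only here do we use that $f(x)/x^2$ is non-decreasing.

\begin{lemma}\label{lem:key}
Let $M$ be any component that contains a target.
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=2pt]
\item Every component $L$ satisfies $\rho(L)\ge|L|-|M|$.
\item If $K$ is a protected component and $\mathcal{F}$ is a set of components other than $K$, then
\[ \sum_{L\in\mathcal{F}}\bigl(|L|-C_E\bigr)\le|M|. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $L$ has a region. Let $s=|L|$ and $r=\rho(L)$, and take a region of $L$ whose pieces have sizes $p_i\le r$. Then
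\[
f(s-r)+\sum_i f(p_i)\le\frac{f(s)}{s^2}\Bigl((s-r)^2+\sum_i p_i^2\Bigr)\le\frac{f(s)}{s^2}\bigl(s(s-r)+sr\bigr)=f(s).
\]
So this region has damage at least $f(s-r)$. A target in $M$ has at least this damage, and at most $f(|M|)$. Hence $s-r\le|M|$.

(b) Let a hub of $K$ buy one edge into each $L\in\mathcal{F}$, ending at a hub if $L$ is protected. The buyer is immunized, so the regions do not change. By (a), every attack leaves it with at least $|K|+\sum_{L\in\mathcal{F}}|L|-|M|$ nodes. It had at most $|K|$ before, and its gain cannot exceed the price $|\mathcal{F}|\,C_E$.
\end{proof}

Next, we show that a protected component under attack is solid unless the opponent also has targets elsewhere.

\begin{lemma}\label{lem:nonsolid}
If a protected component $K$ contains a target and is not solid, then $\rho(K)>C_E$ and at least two targets lie outside $K$.
\end{lemma}

\begin{proof}
We use repeatedly that a swap of edges inside a node set that is connected before and after the swap does not change the outcome of any attack avoiding this set.

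\stage{Step 1: Every target in $K$ is a single node.}
Suppose that a target $T\subseteq K$ has $|T|\ge2$. Root the tree $T$ at a node with an immunized neighbor. Take a leaf of $T$ other than the root, and let $uw$ be its edge in $T$, named so that $u$ is the owner. The side of $T-uw$ containing $w$ has an immunized neighbor $a$. Indeed, otherwise this side misses the root, so it is $\{w\}$ and $w$ is a leaf of $G$, contrary to Lemma~\ref{lem:sell}(b).

Let $u$ swap $uw$ for $ua$. The set $T\cup\{a\}$ stays connected, so all other attacks keep their outcome. The region $T$ splits in two. By (F1) each part has less damage than $T$ had, because the other part survives attached to $a$. Since $u$ owns an edge, $T$ was not the only target. So the swap just removes $T$ from the targets, and $u$ gains, a contradiction.

\smallskip
As $K$ is not solid, (F2) now shows that all targets in $K$ are cut-vertices. Among all their pieces choose a smallest one, $B$, and let $v$ be the target it belongs to. Let $a$ be a neighbor of $v$ in another piece $A$ of $v$, so $|A|\ge|B|$. All neighbors of $v$ are immunized. No target lies in $B$, since it would have a piece properly contained in $B$. Hence $v$ is the unique worst target for each $u\in B$: it leaves $u$ with $B$, and any other target leaves $u$ with at least $B\cup\{v\}$.

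If $u\in B$ owns an edge $uw$, we call the swap of $uw$ for $ua$ \emph{safe} if $B\cup\{v,a\}$ stays connected. After a safe swap, attacks outside $B\cup\{v\}$ keep their outcome. The attack on $v$ leaves some number $j\ge1$ of nodes of $B$ attached to $A$, and the rest of $B$, if any, in one piece. So the damage of $v$ drops, because $f(|A|+j)+f(|B|-j)>f(|A|)+f(|B|)$.

\stage{Step 2: Agent $v$ owns all its edges to $B$, and $\rho(K)>C_E$.}
Suppose that $u\in B$ owns $uv$, and let it make the safe swap for $ua$. The triple $\{u,v,a\}$ stays connected and meets no region but $\{v\}$, so all other attacks keep their outcome. If $v$ was not the only target, the swap just removes $v$ from the targets, and $u$ gains. If $v$ was the only target, then $\kappa_u=|B|$. Again $u$ gains, since every attack now leaves it with a proper superset of $A$ or of $B$.

So $v$ owns all its edges to $B$, and Lemma~\ref{lem:sell}(b) yields
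\begin{equation}\label{eq:v}
CC_v(T)-|B|\le\kappa_v-C_E\quad\text{for every target }T.
\end{equation}
Since $\kappa_v>0$ and $v$ is itself a target, some target has $CC_v(T)>\kappa_v$. Thus $|B|>C_E$. Every attack leaves $A$ or $B$ intact, so $\rho(K)\ge|B|>C_E$.

\stage{Step 3: At least two targets lie outside $K$.}
Put $h=|K|-|B|>|K|/2$. By the choice of $B$, a target in $K$ leaves every agent of $K$ with fewer than $h$ nodes. Suppose that exactly one target $T$ lies outside $K$. The two targets $T$ and $v$ leave $v$ with $|K|/2$ nodes on average. So $\kappa_v<h=CC_v(T)-|B|$, contrary to~\eqref{eq:v}.

Suppose that no target lies outside $K$. Some $u\in B$ has a safe swap. If $B\cup\{v\}$ contains a cycle, take an edge of this cycle that avoids $v$. Otherwise take a leaf $u\ne v$ of the tree $B\cup\{v\}$, which owns its edge by Lemma~\ref{lem:sell}(b). Let $u$ make this swap. Since $v$ owns an edge, there were targets other than $v$, and they keep their damage. So $v$ is no longer a target. Neither is the region of $u$, if there is one: it was not a target, it can only have shrunk, and so by (F1) its damage has not grown.

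Thus the new targets are all or none of the old targets other than $v$, possibly together with regions inside $B\setminus\{u\}$. The former leave $u$ with more than $\kappa_u$ nodes on average. The latter leave it with more than $h>\kappa_u$ nodes. So $u$ gains, a contradiction.
\end{proof}

We can now locate the targets. Let $t$ be their number, and let $\ell\ge0$ of them be bare components. If $\ell\ge1$, these have equal damage and hence a common size $k\ge2$. Lemma~\ref{lem:sell}(a), applied to the owner of an edge in one of them, gives
\begin{equation}\label{eq:k}
(1-1/t)\,k\ge C_E+1,\qquad\text{and in particular}\qquad k>C_E+1.
\end{equation}

\begin{lemma}\label{lem:unique}
Exactly one protected component contains a target.
\end{lemma}

\begin{proof}
If there is none, then $t=\ell$, and \eqref{eq:k} reads $\ell(k-C_E)\ge k+\ell$. But a protected component exists, so Lemma~\ref{lem:key}(b), applied to the bare targets, gives $\ell(k-C_E)\le k$.

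Suppose that there are two, with $|K|\le|K'|$. Both have $\rho\ge C_E$, by Lemma~\ref{lem:sell}(a) if they are solid and by Lemma~\ref{lem:nonsolid} otherwise. A hub of $K$ has connectivity below $|K|$. An edge to a hub of $K'$ raises it to at least $\min\{\rho(K)+|K'|,\,|K|+\rho(K')\}\ge|K|+C_E$, so this edge is profitable.
\end{proof}

From now on $K$ denotes this component, $m=|K|$, and $z$ is a hub of $K$. The targets outside $K$ are exactly the $\ell$ bare ones. Lemma~\ref{lem:key}(b) with $M=K$, together with \eqref{eq:k}, gives
\begin{equation}\label{eq:l}
\ell\le m-1.
\end{equation}
With this bound at hand, we exclude isolated agents.

\begin{lemma}\label{lem:isolated}
No agent is isolated.
\end{lemma}

\begin{proof}
Suppose that $x$ is isolated, so its utility is at most $1$. Let $x$ buy the edge $xz$ without immunizing, which makes $\{x\}$ a minor region. If $K$ is not solid, then $x$ is not a target by (F2), and it gets at least $\rho(K)+1-C_E>1$ by Lemma~\ref{lem:nonsolid}.

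So $K$ is solid. Its $q\ge1$ vulnerable nodes are all targets, and $t=q+\ell$. After its purchase, $x$ is destroyed with probability at most $1/(q+1)$ and otherwise keeps at least $m$ nodes. If it also immunizes, it always keeps at least $m$ nodes. Neither option is profitable, so
\begin{equation}\label{eq:x}
\frac{q}{q+1}\,m\le C_E+1\qquad\text{and}\qquad m-C_E-C_I\le1.
\end{equation}

\stage{Case 1: $K$ is a tree.}
Then the vulnerable nodes of $K$ are leaves. Let $\ell=0$. A vulnerable leaf owns its edge, since otherwise its neighbor could sell the edge and go from $m-1$ to at least $m-2$ nodes. So Lemma~\ref{lem:sell}(a) gives $C_E+1\le\frac{q-1}{q}(m-1)$, contrary to~\eqref{eq:x}.

Let $\ell\ge1$. As $m\ge3$, we have $f(k)=f(m)-f(m-1)<f(m)$. Also $q\le\frac{q}{q+1}m\le C_E+1<k$. Hence $q+1\le k<m$, and the immunized nodes of $K$ form a tree with at least two nodes. Directing its edges away from their owners and taking a source, we find an immunized agent $u$ that owns an edge and to which no immunized agent buys one. The utility of $u$ is below $m-C_E-C_I\le1$. If $u$ buys nothing at all, it lies in a bare component of size at most $q+1\le k$. This component is not attacked if its size is below $k$, and it is attacked with probability at most $1/2$ if its size is $k\ge2$. So $u$ gets at least $1$, a contradiction.

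\stage{Case 2: $K$ contains a cycle $C$.}
At least two nodes of $C$ are vulnerable. Otherwise an edge of $C$, chosen at the vulnerable node if there is one, could be sold without changing any outcome. So $q\ge2$, and \eqref{eq:x} gives $m\le\frac32(C_E+1)<2C_E+1$. By Lemma~\ref{lem:sell}(a), no agent of $K$ owns two edges. Hence $C$ is the only cycle of $K$, each node of $C$ owns the edge to its successor in a suitable cyclic order, and the vulnerable nodes of $K$ outside $C$ are leaves.

Deleting the edges owned by the vulnerable nodes of $C$ cuts $K$ into at most $q$ connected parts, each with exactly one of these nodes. Take a part $W$ with $|W|\ge m/q$, and let its vulnerable cycle node $v$ sell its edge. The other vulnerable nodes of $C$ become cut-vertices, while $v$ and the vulnerable leaves stay minor. By (F2) the attack now misses $W$, so $m/q\le\kappa_v-C_E$. On the other hand, \eqref{eq:l} gives
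\[
\kappa_v=m-\frac{m+q-1}{q+\ell}\le m-1.
\]
With \eqref{eq:x} we obtain $m/q\le m-1-C_E\le m/(q+1)$, a contradiction.
\end{proof}

The theorem of \citet{DLW26} now follows, with explicit constants.

\begin{theorem}\label{thm:main}
Let $C_E,C_I>1$. Against an SQD opponent, every non-trivial Nash equilibrium has social welfare $n^2-\mathcal{O}(n)$. More precisely, if $n>n_0:=(C_E+2)(3C_E+2C_I)$, then its network is connected and solid, and its welfare is at least $(n-1)^2-2(n-1)C_E-nC_I$.
\end{theorem}

\begin{proof}
Suppose that $G$ is disconnected. Then some vulnerable agent has a neighbor, so the lemmas apply. We claim that $\rho(K)\ge m-2C_E$. If $K$ is solid, then $\rho(K)=m-1$. Otherwise $\ell\ge2$ by Lemma~\ref{lem:nonsolid}. Lemma~\ref{lem:key}, with a bare target as $M$, then gives $2(k-C_E)\le k$ and $\rho(K)\ge m-k\ge m-2C_E$.

Let $L\ne K$ be a component. Lemma~\ref{lem:key}(b) with $M=K$ gives $|L|\le m+C_E$. If a centroid of $L$ immunizes and buys an edge to $z$, its connectivity rises from at most $|L|$ to at least $\min\{|L|+\rho(K),\,|L|/2+m\}$. Therefore
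\[
\min\Bigl\{m-2C_E,\ \frac{m-C_E}{2}\Bigr\}\le C_E+C_I,\qquad\text{and so}\qquad m\le3C_E+2C_I.
\]
By Lemmas~\ref{lem:isolated} and~\ref{lem:sell}(a), every component $L$ has $|L|\ge C_E+1$, that is, $|L|\le(C_E+1)(|L|-C_E)$. Summing over all $L\ne K$ and using Lemma~\ref{lem:key}(b) once more, we get $n-m\le(C_E+1)m$. Hence $n\le n_0$.

Now let $n>n_0$. Then $G$ is connected. It is solid, by Lemma~\ref{lem:nonsolid} or because nobody is vulnerable. So the connectivities sum to at least $(n-1)^2$. To count the edges, take a spanning tree $S$ of $G$. For each vulnerable node $v$, add fewer than $\deg_S(v)$ edges of the connected graph $G-v$ to reconnect $S-v$. No two vulnerable nodes are adjacent, so we add at most $n-1$ edges in total. Any further edge of $G$ could be sold without changing any outcome. So $G$ has at most $2(n-1)$ edges, and the stated bound follows.

For $n\le n_0$, the welfare is at least $0\ge n^2-n_0n$. It never exceeds $n^2$.
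\end{proof}

\section{Conclusion}
The welfare theorem for SQD opponents follows from a few local deviations and one inequality between components. The super-quadratic growth of $f$ enters only in Lemma~\ref{lem:key}(a), and all other steps need only strict convexity. \citet{DLW26} ask which properties of $f$ decide whether the welfare is optimal. For strictly convex $f$, our proof shows that it suffices to establish this one inequality in equilibrium.

\appendix
\section{Omitted Proofs of the Two Tools}

\begin{proof}[Proof of Lemma~\ref{lem:sell}]
Let $T$ be a target that maximizes $CC_v(T)$. It suffices to prove (b) for this target. Let $v$ sell some of its edges, and call the new network $G'$. Since $\kappa_v>0$, we have $v\notin T$, and $T$ is still a region of $G'$. Suppose that $v$ is vulnerable, with region $R$ in $G$ and region $R'$ in $G'$. Then $G-R$ is a subgraph of $G'-R'$, so by (F1)
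\[
U(G'-T)\le U(G-T)\le U(G-R)\le U(G'-R').
\]
Thus in $G'$ agent $v$ is destroyed with probability at most $1/2$. If the sale shrinks its component in $G-T$, then the first inequality is strict and $v$ is never destroyed.

(a) If $v$ is immunized, then $\kappa_v\ge jC_E+C_I$, since its utility is non-negative. Otherwise let $v$ sell all its edges. If it becomes isolated, its component in $G-T$ has shrunk, so it survives and gets $1$. If it keeps a neighbor, it has at least two nodes whenever it survives, so it gets at least $1$. Hence $\kappa_v-jC_E\ge1$.

(b) The target $T$ is connected, avoids $v$, and is not a subset of $B$, so it is disjoint from $B$. Let $v$ sell its edges to $B$. By the above, it is then never destroyed. For a region $Q$ disjoint from $B\cup\{v\}$, the sale splits $B$ off the component of $v$ in $G-Q$. Thus
\[
U(G'-Q)=U(G-Q)-g\bigl(CC_v(Q)\bigr),\qquad\text{where } g(x)=f(x)-f(x-|B|)-f(|B|),
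\]
and $CC_v$ refers to $G$. The function $g$ is strictly increasing by strict convexity. If $Q$ is a target in $G'$, then $U(G'-Q)\le U(G'-T)$ and $U(G-Q)\ge U(G-T)$, which forces $CC_v(Q)\ge CC_v(T)$. Any other target of $G'$ lies in $B$ and does not touch the new component of $v$. In both cases $v$ keeps at least $CC_v(T)-|B|$ nodes. The sale saves at least $C_E$ and is not profitable, so the inequality follows. Finally, $CC_v(T)\ge\kappa_v$ gives $|B|\ge C_E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hub}]
The regions in $L$ are disjoint trees, so they extend to a spanning tree $S$ of $L$. Like every tree, $S$ has a node $y$ such that each component of $S-y$ contains at most half of the nodes \citep{Jordan}. A connected set of vulnerable nodes of $L$ that avoids $y$ is connected in $S$, so it lies in one component of $S-y$. Deleting it leaves $y$ connected to at least $|L|/2$ nodes. Thus $y$ is a centroid.

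A piece with at least $|L|/2$ nodes is a largest piece. So if $y$ is immunized, it is a hub. Otherwise let $R$ be the region of $y$. If $L$ is protected, then $R$ has a piece, and we let $z$ be a neighbor of $R$ in a largest one. Then $z$ is immunized and $CC_z(R)\ge\rho(L)$. An attack on any other region of $L$ leaves $z$ connected to $y$, and hence in a largest piece. So $z$ is a hub.
\end{proof}

\end{document}
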